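# A short proof of the Hertling–Janicki theorem on nearly computable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Janicki recently proved a general theorem that produces nearly computable real numbers satisfying a prescribed list of requirements. Their proof is an infinite injury construction, verified in twenty-four lemmas and corollaries. We give a self-contained proof of all four cases of the theorem in five short lemmas. The construction is a recursive program in which the changes to the approximation are return values. Its verification rests on one invariant, proved by comparing a routine with its caller.

## 1. Introduction

Let $\mathbb D$ be the set of dyadic rationals, and let $(\varphi_i)$ be a standard enumeration of the partial computable functions. "Increasing" means strictly increasing. A sequence *converges computably* if it has a computable modulus of convergence.

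A sequence $(x_t)$ is *nearly computably Cauchy* if $x_{f(k+1)}-x_{f(k)}$ converges computably to $0$ for every computable increasing $f:\mathbb N\to\mathbb N$. A real number is

- *nearly computable* if it is the limit of a computable, nearly computably Cauchy sequence in $\mathbb D$ [2];
- *left-computable* if it is the limit of a computable nondecreasing sequence in $\mathbb D$;
- *weakly computable* if it is the limit of a computable sequence in $\mathbb D$ with $\sum_t|x_{t+1}-x_t|<\infty$.

**Previous results.** A theorem of Downey and LaForte [1], combined with an observation of Stephan and Wu [6], gives a left-computable, nearly computable number that is not computable; see [2]. Hölzl and Janicki [4] constructed one that is not regainingly approximable. Hertling and Janicki [3, Theorem 3.2] generalized both constructions to the result stated below as Theorem 1. They applied it to divergence bounded computability, Solovay degrees and variation randomness. To my knowledge, theirs is the only previous proof of the theorem.

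**What is new.** The contribution of this paper is a simpler proof of the full theorem. It uses no result from the cited papers.

In [3], a strategy that wants to change the approximation deposits the change in a register of a distant ancestor. From there it climbs the priority tree in instalments over later stages. Much of the verification traces these instalments back to their origins, using iterated "trigger" functions and case distinctions on the relative positions of two nodes. We make three changes.

1. A routine receives moves only from its children and hands them only to its parent, as return values. One induction on the level of a routine (Lemma 3) then describes everything that happens between two of its calls. This replaces the whole trigger analysis, for both kinds of requirement.
2. There are no restraint parameters. A routine responsible for near computability simply cuts a move received at stage $t$ into $2^t$ equal pieces.
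3. There is no left-to-right priority order, and no lemma bounding the number of initializations. We need only that a routine called infinitely often calls some child infinitely often.

**What is borrowed.** Carrying out a large move in small instalments is the idea of Downey and LaForte [1]. From [3] we keep the use of what we call passes, the cancellation between passes, and the choice of fresh precision parameters. Our routines still form a tree, and discarding a child plays the role of initialization. Procedures that call and cancel subprocedures are familiar from the decanter and golden run methods [5, Chapter 5].

## 2. The theorem

Fix a computable function $\iota:\mathbb N\to\mathbb N$ that takes every value infinitely often, and a computable function
$$A:\mathbb N^3\times\mathbb D\to\{0\}\cup\{\pm2^{-m}:m\in\mathbb N\}.$$
Informally, $A(d,t,\ell,q)$ is the change that requirement number $\iota(d)$, working with precision $d$, wants at stage $t$, given that it has acted $\ell$ times and the current approximation is $q$.

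A *$d$-run* is a pair $(x,T)$. Here $x=(x_t)_{t\in\mathbb N}$ is a computable sequence in $\mathbb D$, and $T=(T_j)$ is a computable, nonempty, increasing sequence of positive integers. The run is *finite* or *infinite* according as $T$ is. For the indices $j$ of $T$, define recursively
$$y_j=x_{T_j-1},\qquad a_j=A\bigl(d,\;T_j,\;\#\{k<j:a_k\ne0\},\;y_j\bigr).$$

An index $j$ with $a_j\neq0$ is a *pass* if $\iota(d)$ is odd and $|a_k|\ne|a_j|$ for all $k<j$. Every other index with $a_j\ne0$ is a *request*. Put $r_j=a_j$ if $j$ is a request, and $r_j=0$ otherwise. The run is

- *good* if $|y_k-y_j-a_j|\le|a_j|/2$ whenever $j$ is a request, $k>j$ is an index, and $a_l=0$ for all $j<l<k$;
- *left-good* if $y_{j+1}-y_j\ge a_j$ whenever $j$ is a request and $j+1$ is an index.

Let $J_m=\{j:|a_j|=2^{-m}\}$. The run is *cancelling* if the signs of the $a_j$ alternate along each $J_m$ and, whenever $m<m'$ and both $J_m$ and $J_{m'}$ are nonempty, $J_m$ has an odd number of elements and $\max J_m<\min J_{m'}$.

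The theorem has four cases. *Admissible* means good in Cases 1–3 and left-good in Case 4. In Cases 3 and 4, only runs with nondecreasing $x$ are considered.

**Theorem 1** (Hertling and Janicki). *Let $R_0,R_1,\dots$ be properties of real numbers. Assume the following.*

**(H1)** *Every admissible $d$-run satisfies $|r_0+\dots+r_j|\le2^{-d}$ for all indices $j$. If $\iota(d)$ is even, it has only finitely many nonzero $a_j$.*

**(H2)** *If $(x,T)$ is an infinite admissible $d$-run and $x$ converges, then $\lim x$ satisfies $R_{\iota(d)}$.*

*Assume also one of the following.*

- **Case 1.** *For odd $\iota(d)$, every $d$-run is cancelling, and in every admissible $d$-run all the sets $J_m$ are finite.*
- **Case 2.** *Case 1 holds, and for all $d$, every admissible $d$-run satisfies $\sum_j|a_j|\le2^{-d}$.*
- **Case 3.** *$A\ge0$, and $A(d,\cdot,\cdot,\cdot)=0$ for odd $\iota(d)$.*
- **Case 4.** *$A\ge0$, and for odd $\iota(d)$ the series $\sum_ja_j$ converges computably in every infinite admissible $d$-run.*

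*Then some nearly computable number satisfies every $R_i$. It can be taken weakly computable in Case 2, and left-computable in Cases 3 and 4.*

This is [3, Theorem 3.2] with the common hypotheses collected. Our $R_i$ is called $\mathcal R_{2i}$ there, the passes form the set $\mathrm{First}$, and $\#\{k<j:a_k\neq0\}$ is $h_d(j)$. That paper fixes a particular $\iota$ and assumes in Cases 1 and 2 that $A$ takes both signs; we need neither restriction. In Case 3 it assumes that $R_i$ holds for all reals when $i$ is odd, so (H1) and (H2) are automatic there for odd $\iota(d)$.

We first extract what we need from the four cases.

**Lemma 2.**

(a) *In Cases 1–3, if $j<k$ are passes of any run, then $r_j+\dots+r_k=0$.*

(b) *In an infinite admissible run, $\sum_jr_j$ converges computably. If infinitely many $a_j$ are nonzero, then there are infinitely many passes.*

*Proof.* If $\iota(d)$ is even, or in Case 3, there are no passes, and admissible runs have only finitely many nonzero $a_j$. Both claims are then trivial. So let $\iota(d)$ be odd. For (b) we may assume that infinitely many $a_j$ are nonzero.

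In Cases 1 and 2, the nonempty sets $J_m$ follow one another in order of increasing $m$, and the passes are their least elements. A set $J_m$ that is followed by another contains an even number of requests. Their values $\pm2^{-m}$ alternate, so they sum to $0$. This proves (a). It also shows that
$$|r_0+\dots+r_j|\le2^{-m}\quad\text{whenever }J_m\neq\emptyset\text{ and }j\ge\min J_m.$$
In (b) each $J_m$ is finite, so infinitely many are nonempty. Hence there are infinitely many passes, and searching for a nonempty $J_m$ with $m$ large gives a computable modulus.

In Case 4 we have $0\le r_j\le a_j$, so $\sum r_j$ converges computably. Since $a_j\to0$, the $a_j$ take infinitely many nonzero values. The first occurrence of each is a pass. ∎

## 3. The construction

**Moves.** A *move* is a nonzero dyadic number, its *amount*, labelled by a natural number, its *owner*. There is also a *null move*, with amount $0$ and no owner. To *cut* a move is to replace it by finitely many *pieces*: moves with the same owner and sign whose amounts add up to its amount. A move counts as a piece of itself. A *subdivision* of a collection of moves is obtained by cutting each of them. Collections are counted with multiplicity.

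**Routines.** The construction creates *routines*. Each has a level, keeps its memory between calls, and returns one move whenever it is called. A routine of level $2i$ is a *worker* for $R_i$. A routine of level $2i+1$ is a *timer* for $\varphi_i$.

Each routine has two slots for children of the next level, a *main* slot and a *temporary* slot. Both are initially empty. To *consult* an occupied slot is to call the child in it and take the move it returns. To consult an empty slot is to create a new child there, without calling it, and take the null move.

A worker for $R_i$ created at stage $s$ receives as its name the least unused $d$ such that
$$\iota(d)=i,\qquad d>s,\qquad 2^{-d}\le|a|/4\ \text{ for every amount $a$ requested so far.}\tag{1}$$
We identify workers with their names.

**Calls.** When a routine is called at stage $t$, it is either *idle* or *active*, as specified below. If idle, it consults its temporary slot and returns the result. If active, it discards its temporary child for good, if it has one, and proceeds as follows.

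> **Worker $d$.** Let $T_0<\dots<T_j=t$ be the stages of its calls so far. Compute $a_0,\dots,a_j$ from $x_0,\dots,x_{t-1}$ as in Section 2. The worker is active if $a_j\ne0$.
>
> If $j$ is a request, it returns the move with amount $a_j$ and owner $d$; we call this move a request too. If $j$ is a pass, it consults its main slot and returns the result.

> **Timer for $\varphi_i$.** It keeps a list of moves, initially empty. Let $u$ be the last earlier stage at which it was active, or $0$ if there is none. The timer is active if $\varphi_i(u)$ halts within $t$ steps with a value less than $t$.
>
> When active, it removes one move from its list and returns it. If the list is empty, it first refills the list by consulting its main slot and cutting the result into $2^t$ equal pieces.

**Stages.** At stage $0$, put $x_0=0$ and create a routine of level $0$, the *root*. At stage $t\ge1$, call the root and *execute* the move it returns: add its amount to $x_{t-1}$ to obtain $x_t$.

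This completes the construction. The main child of a routine takes care of the later requirements if the routine is active infinitely often. The temporary child does so in case the routine is never active again.

**Immediate properties.** A call makes at most one further call, to an already existing routine of the next level. So every stage terminates, and each routine is called at most once per stage. The sequence $x$ is computable, and it is nondecreasing if $A\ge0$. The stages at which a given routine is called form a decidable set. In particular, the calls of a worker $d$, if there are any, form a $d$-run together with $x$.

Every non-null move returned by a routine is a piece of a request made by that routine or by one of its descendants. Hence all amounts lie in $[-1,1]$. Since an active routine discards its temporary child, we also have:

> $(*)$ If a routine is active at stage $s$, then every non-null move that it returns at a later idle call has an owner created after stage $s$.

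## 4. Verification

We ignore null moves when listing moves. Ancestors are always proper ancestors.

**Lemma 3.** *Suppose a routine $P$ is called at stages $s<t$. Then the moves executed during $[s,t)$ form a subdivision of a collection consisting of*

(a) *all moves returned by $P$ during $[s,t)$;*

(b) *all requests made by ancestors of $P$ during $[s,t)$;*

(c) *some moves whose owners were created after stage $s$.*

*In Cases 1–3, the amounts in* (b) *sum to $0$.*

*Proof.* We use induction on the level of $P$. For the root, the executed moves are exactly those in (a).

Otherwise let $Q$ be the parent of $P$. It too is called at $s$ and $t$, so the induction hypothesis applies to it. It therefore suffices to show that the moves returned by $Q$ during $[s,t)$ form a subdivision of the moves in (a), the requests of $Q$ during $[s,t)$, and some moves of type (c). In Cases 1–3 we must also show that these requests sum to $0$.

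Suppose $P$ is a temporary child. It has not been discarded by stage $t$, so $Q$ is idle at all its calls during $[s,t)$. Thus $Q$ makes no requests and returns exactly what $P$ returns.

Suppose $P$ is the main child. Then $Q$ is active at $s$, so by $(*)$ its idle calls return only moves of type (c). Consider its active calls.

- If $Q$ is a timer, its list is empty at the start of stages $s$ and $t$, since it calls $P$ at both. So its active calls during $[s,t)$ return exactly the pieces of the moves in (a).
- If $Q$ is a worker, its active calls return the moves in (a) and its own requests. Its calls at $s$ and $t$ are passes, so in Cases 1–3 these requests sum to $0$ by Lemma 2(a). ∎

Let $x^d_t$ be the total amount of the moves with owner $d$ executed at stages $\le t$. Then $x_t=\sum_dx^d_t$, a finite sum.

Moves are never duplicated. So the executed pieces of a request of amount $a$ have the sign of $a$ and total at most $|a|$ in absolute value. By Lemma 3, if the worker is called again, the whole request has been executed before that call. In terms of the run of worker $d$, it follows that
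$$x^d_t\ \text{ lies between }\ r_0+\dots+r_{j-1}\ \text{ and }\ r_0+\dots+r_j,\tag{2}$$
where $T_j$ is its last call at a stage $\le t$. If there is no such call, then $x^d_t=0$. We also get
$$\sum_t|x^d_{t+1}-x^d_t|\le\sum_j|r_j|.\tag{3}$$

**Lemma 4.** *The run of every worker that is ever called is admissible. Moreover, $|x^d_t|\le2^{-d}$ for all workers $d$ and all $t$.*

*Proof.* We show by induction on $t$ that the calls of each worker $d$ at stages $\le t$, if there are any, form an admissible run. By (H1) and (2), this implies $|x^d_t|\le2^{-d}$.

There are no calls at stage $0$. For the inductive step, suppose that $d$ requests the amount $a$ at a stage $s<t$, is called at $t$, and is idle at all calls in between. The total amount executed during $[s,t)$ is $x_{t-1}-x_{s-1}$.

In Case 4, this total includes the whole request and nothing negative. So it is at least $a$, as required.

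In Cases 1–3, apply Lemma 3 and $(*)$ to the worker $d$. Among the moves executed during $[s,t)$, those whose owners were created by stage $s$ are exactly the pieces of this request and of the requests of type (b). Their total is $a$.

The other owners $e$ were created after $s$. They satisfy $x^e_{s-1}=0$, and by (1) they are distinct numbers with $2^{-e}\le|a|/4$. The induction hypothesis gives
$$|x_{t-1}-x_{s-1}-a|\le\sum_e|x^e_{t-1}|\le\sum_e2^{-e}\le|a|/2,$$
as required. ∎

**Lemma 5.** *At every level, some routine is called infinitely often.*

*Proof.* The root is called infinitely often. Suppose $P$ is. If $P$ is active only finitely often, it eventually keeps one temporary child and calls it infinitely often.

Otherwise $P$ consults its main slot infinitely often. For a timer, this holds because each refill is finite. For a worker, it follows from Lemmas 4 and 2(b). So the main child of $P$ is called infinitely often. ∎

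**Lemma 6.** *The sequence $x$ is nearly computably Cauchy.*

*Proof.* Let $f=\varphi_i$ be total and increasing. By Lemma 5, fix a timer $P$ for $\varphi_i$ that is called infinitely often. Since $f$ is total, $P$ is active infinitely often. Its active stages $u_0<u_1<\cdots$ form a computable sequence with $f(u_n)<u_{n+1}$.

Let $v_n$ be the amount that $P$ returns at stage $u_n$. Then $v_n\to0$ computably. Indeed, given $m$, search for a refill at a stage $u_N\ge m$; then $|v_n|\le2^{-m}$ for all $n\ge N$.

Let $c_t$ be the sum of $x^d_t$ over the finitely many workers $d$ that are ancestors of $P$. Each of them is called infinitely often, and its run is admissible by Lemma 4. So $(c_t)$ converges computably, by Lemma 2(b) and (2).

For $k\ge u_0$, define $n=n(k)$ by $u_n\le f(k)<u_{n+1}$. Since $k\le f(k)$, we have $k+1\le u_{n+1}$, and therefore
$$u_n\le f(k)<f(k+1)\le f(u_{n+1})<u_{n+2}.$$
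Sort the moves executed during $(f(k),f(k+1)]$ by their owners.

- The ancestors of $P$ contribute $c_{f(k+1)}-c_{f(k)}$.
- Workers created after stage $u_n$ have names $d>u_n$. By Lemma 4, they contribute at most $\sum_{d>u_n}2\cdot2^{-d}=2^{1-u_n}$ in absolute value.
- By Lemma 3, every remaining move is a piece of a move returned by $P$ during $[u_n,u_{n+2})$. By $(*)$, that move was returned at an active call, so at $u_n$ or $u_{n+1}$. These pieces contribute at most $|v_n|+|v_{n+1}|$ in absolute value.

Thus
$$|x_{f(k+1)}-x_{f(k)}|\le|c_{f(k+1)}-c_{f(k)}|+2^{1-u_n}+|v_n|+|v_{n+1}|.$$
The function $n(k)$ is computable, nondecreasing and unbounded. Hence every term on the right converges computably to $0$ as $k\to\infty$. ∎

**Proof of Theorem 1.** Convergence of $x$ follows from Lemma 6 by an argument from [2]. If $x$ were not Cauchy, there would be a dyadic $\varepsilon>0$ such that every $p$ has some $q>p$ with $|x_q-x_p|>\varepsilon$. Repeated search would give a computable increasing $f$ with $|x_{f(k+1)}-x_{f(k)}|>\varepsilon$ for all $k$, contradicting Lemma 6. So $\xi=\lim x$ exists and is nearly computable.

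For each $i$, some worker for $R_i$ is called infinitely often, by Lemma 5. Its run is admissible by Lemma 4, so $\xi$ satisfies $R_i$ by (H2).

In Cases 3 and 4, $x$ is nondecreasing, so $\xi$ is left-computable. In Case 2, Lemma 4, inequality (3) and the hypothesis $\sum_j|a_j|\le2^{-d}$ give
$$\sum_t|x_{t+1}-x_t|\le\sum_d2^{-d}\le2,$$
so $\xi$ is weakly computable. ∎

## 5. Remarks

**Comparison with the original proof.** The table shows which numbered statements of [3] each step replaces.

| Task | In [3] | Here |
|---|---|---|
| Consequences of the hypotheses | 3.1 | Lemma 2 |
| Origin and timing of moves | 4.4–4.10, 4.22 | Lemma 3, with (2) and (3) |
| Admissibility and size bounds | 4.11–4.13 | Lemma 4 |
| Every requirement receives attention | 4.1–4.3, 4.14–4.16 | Lemma 5 |
| Near computability | 4.17, 4.23, 4.24 | Lemma 6 |
| Convergence, requirements, variation | 4.18–4.21 | Proof of Theorem 1 |

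**Weaker hypotheses.** Sections 3 and 4 use the restriction to powers of two, the alternation of signs and the definition of a pass only through Lemma 2 and the bound $|A|\le1$. So the same proof allows $A$ to take arbitrary values in $\mathbb D\cap[-1,1]$. It also allows any computable rule that decides from $d,a_0,\dots,a_j$ whether an index with $a_j\ne0$ is a pass. One then assumes (H1), (H2) and the conclusions of Lemma 2, together with $A\ge0$ in Cases 3 and 4 and the bound on $\sum_j|a_j|$ in Case 2.
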